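\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A direct comparison of exceptional and $\tau$-exceptional sequences]{A direct comparison of exceptional and $\tau$-exceptional sequences for the Auslander algebra of $K[x]/(x^t)$}
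\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaipel proved that the complete exceptional sequences of modules over the Auslander algebra of $K[x]/(x^t)$ are the $\tau$-exceptional sequences induced by suitably ordered tilting modules. A short proof is given, in which one trace identity replaces the classification and enumeration of both families. The same identity shortens the proof that the two notions of mutation agree.
\end{abstract}

\maketitle

\section{Introduction}

The $\tau$-exceptional sequences of Buan and Marsh \cite{BM} use $\tau$-tilting theory \cite{AIR} to carry the exceptional sequences of hereditary algebras over to all finite dimensional algebras. Outside the hereditary case, neither notion implies the other in general. For the Auslander algebra $\A_t$ of $R=K[x]/(x^t)$, however, Kaipel obtained the following two results.

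\begin{theorem}[{\cite[Thm.~1.1]{Kai}}, see Theorem~\ref{thm:main}]\label{thm:intro1}
The Mendoza--Treffinger correspondence restricts to a bijection
\[ \Phi\colon \{\text{basic tilting $\A_t$-modules}\}\longrightarrow\{\text{complete exceptional sequences in $\mods\A_t$}\}, \]
where each tilting module carries its quasi-hereditary decomposition. In particular, all complete exceptional sequences in $\mods \A_t$ are $\tau$-exceptional.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{Kai}}, see Theorem~\ref{thm:mut}]\label{thm:intro2}
Whenever a classical left mutation of a complete exceptional sequence in $\mods\A_t$ consists of modules, it equals the $\tau$-exceptional left mutation at the same position.
\end{theorem}

The proof of Theorem~\ref{thm:intro1} in \cite{Kai} builds on the structure theory of both sides. It uses the description of the tilting modules as products of ideals \cite{IZ} and their endomorphism algebras \cite{BHRR}, together with the classification of exceptional modules and of complete exceptional sequences \cite{HP}. Surjectivity then follows because both sets are known to have $t!$ elements.

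The proof given here needs none of these results. It studies an $\A_t$-module through the nilpotent operator $x$ acting at the last vertex of the quiver. A single trace identity (Lemma~\ref{lem:trace}) has two consequences, one for each direction of the bijection. First, for a module without self-extensions, every endomorphism of the last vertex commuting with $x$ extends to the module. The summands of a tilting module are therefore nested like the Jordan blocks of sizes $1,\dots,t$, and the successive quotients form an exceptional sequence. Second, two Jordan blocks can be glued into one when there are no morphisms in the opposite direction. Gluing the terms of a complete exceptional sequence constructs its tilting module, so nothing has to be counted. Apart from standard homological algebra, the only input is the theorem of \cite{MT} which defines $\Phi$.

Several of the ideas have earlier sources. The trace identity is the duality used by Crawley-Boevey for preprojective algebras \cite[Lem.~1]{CB}. Hille and Ploog use a version of it for $\A_t$ to bound $\Ext^2$, and they also diagonalise the Euler form \cite[Sec.~1]{HP}. The closest precursor of the gluing step is their passage from exceptional sequences to filtrations of the projective-injective module by universal extensions \cite[Sec.~3]{HP}. Exceptional sequences are obtained from tilting modules in \cite[Sec.~9]{Geu}, and the description of $\Phi$ by successive quotients is from \cite[Sec.~3]{Kai}. What is added here is the observation that the duality, applied at the last vertex, gives both directions at once. The proof of Theorem~\ref{thm:intro2} keeps the outline of \cite[Sec.~4]{Kai}: the reduction to the right-most pair, the separation of the regular and irregular cases, and the appeal to uniqueness. The irregular case is now settled by one further gluing, without right mutations or any description of the mutated module.

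Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:seq} and Theorem~\ref{thm:intro2} in Section~\ref{sec:mut}. Section~\ref{sec:example} follows both proofs in an example with $t=3$.

\section{Preliminaries}\label{sec:prelim}

Fix an algebraically closed field $K$ and an integer $t\geq1$. Put $R_i=K[x]/(x^i)$ and $R=R_t$. The indecomposable $R$-modules are $R_1,\dots,R_t$, and $\dim\Hom_R(R_i,R_j)=\min(i,j)$. Let $G=R_1\oplus\dots\oplus R_t$ and $\A_t=\End_R(G)$, with corresponding idempotents $e_1,\dots,e_t$. Being an Auslander algebra, $\A_t$ has global dimension at most $2$ \cite[Sec.~VI.5]{ARS}. Unless stated otherwise, modules are finite dimensional right $\A_t$-modules, and maps are composed from right to left.

In the usual quiver presentation, a module $M$ consists of vector spaces $Me_1,\dots,Me_t$ and linear maps $a_k\colon Me_k\to Me_{k+1}$ and $b_k\colon Me_{k+1}\to Me_k$, for $1\leq k<t$, such that the operator
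\[ z_k=a_{k-1}b_{k-1}-b_ka_k\in\End_K(Me_k) \]
vanishes for all $k<t$. Here $a_0,b_0,a_t,b_t$ are read as zero. The remaining operator $z_t$ is the action of $x\in R\simeq e_t\A_te_t$. This gives the exact \emph{restriction} functor
\[ \rho\colon\mods\A_t\to\mods R,\qquad \rho M=Me_t. \]
The functor $\Hom_R(G,-)$ is an equivalence from $\mods R$ to the projective modules, with quasi-inverse $\rho$, and it sends $R_i$ to $P(i)=e_i\A_t$. At vertex $k$, the module $\Hom_R(G,V)$ is the kernel of $x^k$ on $V$. Its maps $a_k$ are the inclusions and its maps $b_k$ are given by $x$.

\begin{definition}
A sequence of modules $(E_r,\dots,E_1)$ is \emph{exceptional} if $\End(E_i)\simeq K$ and $\Ext^{>0}(E_i,E_i)=0$ for all $i$, and $\Ext^{\geq0}(E_j,E_i)=0$ for all $j<i$. It is \emph{complete} if $r=t$. A module $T$ with $\pdim T\leq1$ and $\Ext^1(T,T)=0$ is \emph{partial tilting}. It is \emph{tilting} if it moreover has $t$ non-isomorphic indecomposable summands.
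\end{definition}

A module $T$ is \emph{$\tau$-rigid} if $\Hom(T,\tau T)=0$. It then determines a torsion pair $(\Gen T,T^\perp)$, where $\Gen T$ consists of the quotients of finite direct sums of copies of $T$ and $\perp$ denotes $\Hom$-orthogonality. The torsion-free quotient of $M$ is written $f_T(M)$. The subcategory $J(T)=T^\perp\cap{}^\perp\tau T$ is equivalent to a module category \cite{Jas}. Following \cite{BM}, a sequence of indecomposable modules $(M_r,\dots,M_1)$ is \emph{$\tau$-exceptional} if $M_1$ is $\tau$-rigid and, recursively, $(M_r,\dots,M_2)$ is $\tau$-exceptional in $J(M_1)$. Again, it is \emph{complete} if $r=t$. By the Auslander--Reiten formula, a partial tilting module $T$ is $\tau$-rigid and satisfies
\begin{equation}\label{eq:AR}
{}^\perp\tau T=\{Y:\Ext^1(T,Y)=0\}.
\end{equation}

Given an ordered decomposition $T=T_r\oplus\dots\oplus T_1$ into indecomposables, write $T_{<i}=\bigoplus_{j<i}T_j$. The decomposition is \emph{TF-ordered} if $T_i\notin\Gen T_{<i}$ for all $i$. The following result holds over every finite dimensional algebra.

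\begin{theorem}[{\cite[Thm.~5.1]{MT}}]\label{thm:MT}
Up to isomorphism, the assignment
\[ \Phi(T_r\oplus\dots\oplus T_1)=\big(f_{T_{<r}}(T_r),\dots,f_{T_1}(T_2),T_1\big) \]
is a bijection from TF-ordered $\tau$-rigid modules to $\tau$-exceptional sequences.
\end{theorem}

The next two lemmas are well known, compare \cite{BHRR} and \cite[Secs.~1 and~2]{HP}.

\begin{lemma}\label{lem:pd}
Submodules of projective modules have projective dimension at most $1$. If $\pdim M\leq 1$ and $N$ is any module, then:
\begin{enumerate}
\item the map $\rho\colon\Hom(N,M)\to\Hom_R(\rho N,\rho M)$ is injective;
\item a morphism $M\to N$ is injective if its restriction is.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because the global dimension is at most $2$. If $\pdim M\leq1$, then $M$ is the cokernel of $\Hom_R(G,X)\to\Hom_R(G,Y)$ for some inclusion of $R$-modules $X\subseteq Y$, so $M$ embeds into $\Hom_R(G,Y/X)$. Hence all maps $a_k$ of $M$ are injective, and every nonzero submodule of $M$ has nonzero restriction. Apply this to images for (1) and to kernels for (2).
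\end{proof}

Write $[M]\in\mathbb Z^t$ for the dimension vector of $M$. The Euler form $\chi(M,N)=\sum_\ell(-1)^\ell\dim\Ext^\ell(M,N)$ is a bilinear form in $[M]$ and $[N]$. With $P(0)=0$, put
\[ \delta_k=[P(k)]-[P(k-1)]=(0,\dots,0,1,\dots,1), \]
where the first $1$ is in position $k$.

\begin{lemma}\label{lem:euler}
The vectors $\delta_1,\dots,\delta_t$ form an orthonormal basis of $\mathbb Z^t$ with respect to $\chi$. The terms of a complete exceptional sequence have dimension vectors $\delta_1,\dots,\delta_t$ in some order.
\end{lemma}
\begin{proof}
Orthonormality follows from $\chi(P(i),P(j))=\min(i,j)$. Each term $E$ of an exceptional sequence has $\chi(E,E)=1$, so $[E]=\pm\delta_k$ for some $k$, and the sign is positive. Distinct terms are orthogonal, so no $\delta_k$ is repeated.
\end{proof}

\section{Comparing the two kinds of sequences}\label{sec:seq}

Both directions of the bijection come from the following lemma.

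\begin{lemma}\label{lem:trace}
Let $M$ and $N$ be modules.
\begin{enumerate}
\item If $\Hom(N,M)=0$, $\rho M\simeq R_m$ and $\rho N\simeq R_n$ with $m,n\geq1$, then there is a short exact sequence $0\to N\to L\to M\to0$ with $\rho L\simeq R_{m+n}$.
\item If $\Ext^1(M,N)=0$, then $\rho\colon\Hom(N,M)\to\Hom_R(\rho N,\rho M)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=(\alpha_k\colon Me_k\to Ne_{k+1},\ \beta_k\colon Me_{k+1}\to Ne_k)_{1\leq k<t}$ be a family of linear maps. Let $L_\xi$ consist of the spaces $Ne_k\oplus Me_k$ with the maps
$\left(\begin{smallmatrix}a_k&\alpha_k\\0&a_k\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}b_k&\beta_k\\0&b_k\end{smallmatrix}\right)$.
The upper right entry of $z_k$ on $L_\xi$ is
\[ d_k(\xi)=a_{k-1}\beta_{k-1}+\alpha_{k-1}b_{k-1}-b_k\alpha_k-\beta_ka_k\in\Hom_K(Me_k,Ne_k). \]
If $d_k(\xi)=0$ for all $k<t$, then $L_\xi$ is a module, it is an extension of $M$ by $N$, and $x$ acts on $\rho L_\xi$ as $\left(\begin{smallmatrix}x&d_t(\xi)\\0&x\end{smallmatrix}\right)$. For any $\xi$ and any linear maps $g_k\colon Ne_k\to Me_k$, cyclicity of the trace gives
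\[ \sum_{k=1}^t\tr\big(g_kd_k(\xi)\big)=\sum_{k=1}^{t-1}\Big(\tr\big((g_{k+1}a_k-a_kg_k)\beta_k\big)+\tr\big((b_kg_{k+1}-g_kb_k)\alpha_k\big)\Big). \]
The right-hand side vanishes for all $\xi$ exactly when $(g_k)$ is a morphism. Thus, under the trace pairing, \emph{the annihilator of the image of the linear map $d=(d_1,\dots,d_t)$ is $\Hom(N,M)$}.

(1) Here $d$ is surjective. Choose generators $v$ of $\rho M$ and $w$ of $\rho N$, and let $c\colon\rho M\to\rho N$ be the linear map which kills $v,xv,\dots,x^{m-2}v$ and sends $x^{m-1}v$ to $w$. Take $\xi$ with $d(\xi)=(0,\dots,0,c)$. Then $x$ acts on $\rho L_\xi$ as a single Jordan block.

(2) Let $g_t\in\Hom_R(\rho N,\rho M)$. If $d_k(\xi)=0$ for all $k<t$, then the extension $L_\xi$ splits, so $d_t(\xi)=hx-xh$ for some linear map $h$. As $g_t$ commutes with $x$, this gives $\tr(g_td_t(\xi))=0$. The functional $\xi\mapsto\tr(g_td_t(\xi))$ therefore factors through $(d_1,\dots,d_{t-1})$. In other words, there are $g_1,\dots,g_{t-1}$ such that $(g_1,\dots,g_t)$ annihilates the image of $d$. This family is a morphism with restriction $g_t$.
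\end{proof}

Tilting modules and complete exceptional sequences will both be shown to give rise to the following structure.

\begin{definition}
A \emph{tower} is a list of modules $T_1,\dots,T_r$ such that, for all $i$ and $j$,
\[ \pdim T_i\leq1,\qquad \rho T_i\simeq R_i,\qquad \chi(T_i,T_j)=\min(i,j). \]
With $T_0=0$, the last condition says that the differences $[T_i]-[T_{i-1}]$ are orthonormal.
\end{definition}

\begin{lemma}\label{lem:tower}
Let $T_1,\dots,T_r$ be a tower. Then $T=T_r\oplus\dots\oplus T_1$ is a TF-ordered partial tilting module, and there are short exact sequences
\begin{equation}\label{eq:ses}
0\to T_{i-1}\to T_i\to E_i\to0\qquad\text{with } E_i\in J(T_{<i}).
\end{equation}
For any choice of monomorphisms $T_{i-1}\to T_i$, the cokernels $(E_r,\dots,E_1)$ form an exceptional sequence, and this sequence is $\Phi(T)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pd}(1),
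\[ \min(i,j)+\dim\Ext^1(T_i,T_j)=\dim\Hom(T_i,T_j)\leq\dim\Hom_R(R_i,R_j)=\min(i,j). \]
Hence $T$ is partial tilting and $\rho$ is fully faithful on $\add T$. In particular, the $T_i$ are indecomposable and pairwise non-isomorphic. An embedding $R_{i-1}\to R_i$ lifts to a morphism $T_{i-1}\to T_i$, which is injective by Lemma~\ref{lem:pd}(2).

Let $E_i$ be the cokernel of any monomorphism $T_{i-1}\to T_i$. Applying $\Hom(T_j,-)$ yields
\begin{equation}\label{eq:TE}
\Ext^{>0}(T_j,E_i)=0,\qquad \dim\Hom(T_j,E_i)=\min(j,i)-\min(j,i-1)=\begin{cases}0&\text{if }j<i,\\1&\text{if }j\geq i.\end{cases}
\end{equation}
So $E_i$ is a nonzero object of $J(T_{<i})\subseteq T_{<i}^\perp$. Since $T_{i-1}\in\Gen T_{<i}$, it follows that $f_{T_{<i}}(T_i)=E_i\neq0$. Thus $T$ is TF-ordered and $\Phi(T)=(E_r,\dots,E_1)$.

For $j\leq i$, apply $\Hom(-,E_i)$ to the sequence defining $E_j$. By \eqref{eq:TE}, this gives $\Ext^\ell(E_j,E_i)\simeq\Ext^\ell(T_j,E_i)$ for all $\ell\geq0$. This space is one-dimensional if $j=i$ and $\ell=0$, and is zero otherwise, so the sequence is exceptional.
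\end{proof}

The first main theorem now follows by building a tower from either side.

\begin{theorem}\label{thm:main}
Every basic tilting module has a decomposition $T=T_t\oplus\dots\oplus T_1$ with $\rho T_i\simeq R_i$, unique up to isomorphism. If $T$ is realised as an ideal of $\A_t$, then $T_i\simeq e_iT$, so this is the quasi-hereditary decomposition of \cite[Sec.~3]{Kai}. These decompositions are TF-ordered, and $\Phi$ maps them bijectively onto the complete exceptional sequences in $\mods\A_t$. In particular, all such sequences are $\tau$-exceptional.
\end{theorem}
\begin{proof}
Let $T$ be a basic tilting module. By Lemmas~\ref{lem:pd}(1) and~\ref{lem:trace}(2), the functor $\rho$ is fully faithful on $\add T$. The $t$ indecomposable summands of $T$ thus restrict to pairwise non-isomorphic indecomposable $R$-modules, so there is exactly one numbering with $\rho T_i\simeq R_i$. Moreover, $\chi(T_i,T_j)=\dim\Hom(T_i,T_j)=\min(i,j)$. Hence the $T_i$ form a tower. By Lemma~\ref{lem:tower}, the decomposition is TF-ordered and $\Phi(T)$ is a complete exceptional sequence. If $T$ is an ideal, then $\rho T=\rho\A_t$ by dimension, whence $\rho(e_iT)=\rho P(i)\simeq R_i$ and $e_iT\simeq T_i$.

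Conversely, let $(E_t,\dots,E_1)$ be a complete exceptional sequence. By Lemma~\ref{lem:euler}, each $\rho E_i$ is isomorphic to $R_1$, and the vectors $[E_i]$ are orthonormal with sum $[P(t)]$. Starting from $T_1=E_1$, use Lemma~\ref{lem:trace}(1) to construct short exact sequences
\[ 0\to T_{i-1}\to T_i\to E_i\to0\qquad\text{with }\rho T_i\simeq R_i. \]
The lemma applies because $T_{i-1}$ is filtered by $E_1,\dots,E_{i-1}$, so that $\Hom(T_{i-1},E_i)=0$. A generator of $T_te_t\simeq R$ defines a morphism $P(t)\to T_t$ with bijective restriction. It is injective by Lemma~\ref{lem:pd}(2), and hence an isomorphism because $[T_t]=[P(t)]$. Every $T_i$ therefore embeds into $P(t)$ and has projective dimension at most $1$. So the $T_i$ form a tower. By Lemma~\ref{lem:tower}, the module $T=T_t\oplus\dots\oplus T_1$ is tilting and $\Phi(T)=(E_t,\dots,E_1)$.

Finally, $\Phi$ is injective and its values are $\tau$-exceptional by Theorem~\ref{thm:MT}.
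\end{proof}

\begin{remark}\label{rmk:extra}
The first paragraph of the proof recovers the isomorphism $\End(T)\simeq\End_R(G)=\A_t$ of \cite{BHRR}, with $T_i$ corresponding to $e_i$. The second paragraph uses the $\Ext$-conditions only to find the dimension vectors. Consequently, any sequence $(E_t,\dots,E_1)$ with dimension vectors $\delta_1,\dots,\delta_t$ in some order and with $\Hom(E_j,E_i)=0$ for $j<i$ is both exceptional and $\tau$-exceptional.
\end{remark}

\section{Comparing the two mutations}\label{sec:mut}

Let $\Ecal=(E_t,\dots,E_1)$ be a complete exceptional sequence and let $2\leq i\leq t$. The classical left mutation of $\Ecal$ at position $i$ is
\[ \psi_i(\Ecal)=(E_t,\dots,E_{i+1},L,E_i,E_{i-2},\dots,E_1), \]
where $L$ is the cone of the evaluation map $\mathbf{R}\!\Hom(E_i,E_{i-1})\otimes E_i\to E_{i-1}$. It is an exceptional sequence in the bounded derived category \cite[Sec.~2]{Gor}. Nothing else about $L$ will be used.

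The $\tau$-exceptional left mutation $\varphi_i(\Ecal)$ of \cite{BHM} replaces $(E_i,E_{i-1})$ by a pair $\varphi(E_i,E_{i-1})$, which is computed in the iterated $\tau$-perpendicular category $J(E_{i-2},\dots,E_1)$. As $\A_t$ is $\tau$-tilting finite \cite[Thm.~1.2]{IZ}, the mutation $\varphi_i(\Ecal)$ is always defined, and it is a complete $\tau$-exceptional sequence \cite{BHM}.

Only part of the definition of $\varphi$ is needed, see \cite[Sec.~4]{BHM} or \cite[Sec.~4.1]{Kai}. An object of a torsion class is \emph{split projective} if every epimorphism onto it from an object of the class splits. Let $(B,C)=\Phi(U\oplus C)$ be a $\tau$-exceptional pair.
\begin{enumerate}
\item[(M1)] If $C$ is projective, then the right-hand term of $\varphi(B,C)$ is $B$.
\item[(M2)] Suppose that $C$ is not projective but is $\Ext$-projective in ${}^\perp\tau U$ (the \emph{left irregular} case). Let $\Tcal$ be the smallest torsion class containing $J(U\oplus C)$. Let $N$ be the direct sum of the indecomposable $\Ext$-projectives of $\Tcal$ which are not split projective in $\Tcal$. The right-hand term of $\varphi(B,C)$ is obtained from $N$ by deleting the summands which are split projective in $\Gen N$.
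\end{enumerate}

The case $i=2$ is treated first.

\begin{proposition}\label{prop:pair}
If $(E_t,\dots,E_3,B,C)$ and $(E_t,\dots,E_3,L,B)$ are complete exceptional sequences in $\mods\A_t$, then the right-hand term of $\varphi(B,C)$ is $B$.
\end{proposition}
\begin{proof}
By (M1), it may be assumed that $C$ is not projective. By Theorem~\ref{thm:main}, both $B$ and $C$ are summands of tilting modules, so they have projective dimension at most $1$. The tower of the first sequence begins with $C$ and an indecomposable module $U$, where $(B,C)=\Phi(U\oplus C)$ and
\begin{equation}\label{eq:CUB}
0\to C\to U\to B\to0
\end{equation}
is exact. This sequence does not split, so $B$ is not projective either. Since $\pdim B\leq1$, the map $\Ext^1(U,Y)\to\Ext^1(C,Y)$ is surjective for all $Y$. By \eqref{eq:AR}, the pair $(B,C)$ therefore falls under (M2). Let $\Tcal$ and $N$ be as defined there.

A nonzero morphism from $P(1)$ to $B$ or $C$ would be injective by both parts of Lemma~\ref{lem:pd}, as $\rho P(1)$ is simple. It would then be bijective, since $\dim B,\dim C\leq t=\dim P(1)$, which is impossible. Hence $\Hom(P(1),U)=0$, and the vectors $[C]$, $[B]$ and $[P(1)]=\delta_1$ are distinct members of the orthonormal basis of Lemma~\ref{lem:euler}. Lemma~\ref{lem:trace}(1) provides a short exact sequence
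\[ 0\to P(1)\to Z\xrightarrow{\ \pi\ }U\to0\qquad\text{with }\rho Z\simeq R_3. \]
Then $\pdim Z\leq 1$, and $C,U,Z$ is a tower. By Lemma~\ref{lem:tower}, the module $Z$ is indecomposable and there is a monomorphism $\iota\colon U\to Z$ with cokernel in $J(U\oplus C)$. The endomorphism $\nu=\iota\pi$ of $Z$ is not invertible, so it is nilpotent. Each factor $\nu^jZ/\nu^{j+1}Z$ is a quotient of $Z/\nu Z\in J(U\oplus C)$. Therefore $Z$ lies in $\Tcal$, and so do its quotients $U$ and $B$.

By \eqref{eq:AR} and \eqref{eq:CUB}, the functor $\Ext^1(U\oplus B,-)$ vanishes on $J(U\oplus C)$. Being right exact, it vanishes on $\Tcal$. Thus $U$ and $B$ are $\Ext$-projective in $\Tcal$, and the nonsplit epimorphisms $Z\to U\to B$ show that both are summands of $N$. The second epimorphism also shows that $B$ is not split projective in $\Gen N$. So $B$ is a summand of the right-hand term of $\varphi(B,C)$, and that term is indecomposable.
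\end{proof}

The passage to an arbitrary position uses three general facts from $\tau$-tilting theory.
\begin{enumerate}
\item[(F1)] If $\Phi(M)=(E_k,\dots,E_1)$, then $J(E_k,\dots,E_1)=J(M)$ \cite[Thm.~1.4]{BMw}. This subcategory is closed under kernels, cokernels and extensions \cite[Cor.~3.25]{BST}.
\item[(F2)] Let $\widehat M$ be the Bongartz completion of a basic $\tau$-rigid module $M$, and let $e\in\End(\widehat M)$ be the idempotent corresponding to $M$. Then $J(M)\simeq\mods(\End(\widehat M)/\langle e\rangle)$ \cite[Thm.~3.8]{Jas}. If $M$ is partial tilting, then $\widehat M$ is tilting \cite{Bon}.
\item[(F3)] Two complete $\tau$-exceptional sequences which agree outside one position also agree in that position \cite[Thm.~8]{HT}.
\end{enumerate}

\begin{theorem}\label{thm:mut}
Let $\Ecal$ be a complete exceptional sequence in $\mods\A_t$ and let $2\leq i\leq t$. If $\psi_i(\Ecal)$ consists of modules, then $\psi_i(\Ecal)=\varphi_i(\Ecal)$.
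\end{theorem}
\begin{proof}
Write $\Ecal=\Phi(T)$ as in Theorem~\ref{thm:main}, and put $k=i-2$ and $\Wcal=J(E_k,\dots,E_1)=J(T_k\oplus\dots\oplus T_1)$. Applying Remark~\ref{rmk:extra} to the Bongartz completion of $T_k\oplus\dots\oplus T_1$ and using (F2) gives
\[ \Wcal\simeq\mods\big(\A_t/\langle e_1+\dots+e_k\rangle\big)\simeq\mods\A_{t-k}, \]
where the last equivalence is read off from the quiver presentation.

Both $\Ecal$ and $\psi_i(\Ecal)$ are $\tau$-exceptional by Theorem~\ref{thm:main}, so deleting $E_k,\dots,E_1$ from them leaves two sequences of length $t-k$ in $\Wcal$. These are exceptional in $\Wcal$. Indeed, $\Hom$ and $\Ext^1$ are unchanged by (F1), and $\Ext_\Wcal^{>2}=0$. For $X,Y\in\Wcal$ and a short exact sequence $0\to X'\to Q\to X\to0$ with $Q$ projective in $\Wcal$, the space $\Ext^2_\Wcal(X,Y)\simeq\Ext^1(X',Y)$ embeds into $\Ext^2(X,Y)$, because $\Ext^1(Q,Y)=0$.

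Proposition~\ref{prop:pair}, applied in $\Wcal$, now shows that $\varphi_i(\Ecal)$ has $E_i$ in position $i-1$. It therefore agrees with $\psi_i(\Ecal)$ outside position $i$, and (F3) finishes the proof.
\end{proof}

\section{Example}\label{sec:example}

Let $t=3$ and denote uniserial modules by their composition series. The sequence
\[ \Ecal=\left(\begin{smallmatrix}3\\2\\1\end{smallmatrix},\ \begin{smallmatrix}3\end{smallmatrix},\ \begin{smallmatrix}2\\3\end{smallmatrix}\right) \]
has dimension vectors $\delta_1,\delta_3,\delta_2$ and no nonzero morphisms from right to left. By Remark~\ref{rmk:extra}, it is exceptional and $\tau$-exceptional. Gluing its terms gives the following tower, where the spaces at the three vertices are listed:
\[ T_1=(0,\,x^2R,\,x^2R)\ \subset\ T_2=(0,\,x^2R,\,xR)\ \subset\ T_3=(x^2R,\,xR,\,R)=P(3). \]
The classical mutation at position $2$ consists of modules, and $C=T_1$ is not projective. In the proof of Proposition~\ref{prop:pair}, the modules are $U=T_2$ and $Z=P(3)$, and $\nu$ may be taken to be multiplication by $x$, which has kernel $P(1)$ and image $U$. The result is
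\[ \varphi_2(\Ecal)=\psi_2(\Ecal)=\left(\begin{smallmatrix}3\\2\\1\end{smallmatrix},\ \begin{smallmatrix}3\\2\end{smallmatrix},\ \begin{smallmatrix}3\end{smallmatrix}\right), \]
in agreement with \cite[Sec.~5]{Kai}.

\end{document}
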